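# A Z₂ sum rule for the edges of helical metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a topological insulator is mixed with a metallic band, its helical edge states can dissolve into the bulk continuum, and their number is no longer an invariant. We show what is conserved in its place. We consider a periodic two-dimensional metal with time-reversal symmetry and an arbitrary nonmagnetic surface layer, with no symmetry along the edge. For almost every gate voltage on that layer, the number of sharp Kramers channels plus a Z₂ index of the operator that reflects bulk electrons equals a bulk invariant, modulo two. For an insulator hybridized with a spin-degenerate parasitic band, this invariant is the Kane-Mele index of the insulator at any hybridization strength. The same holds for a doped topological insulator. On a suitably random edge no sharp channel survives, and the reflection operator carries the whole invariant. The derivation is nonperturbative and uses neither a gap nor localization at the Fermi energy.

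## I. Introduction

Antimony and doped Bi₂Se₃ carry helical surface states together with a bulk Fermi surface. Bergman and Refael [1] called such systems helical metals and asked what happens when the two kinds of states mix. From strip spectra and the Fano model they found that sharp surface states are "exiled" from the bulk continuum, leaving a "ghost" resonance behind. They argued that the odd, helical character survives, and they treated disorder to lowest order. They left open whether a topological invariant lies behind this, particularly with disorder.

Later work has taken several routes. The response coefficients of topological metals, and their jumps at transitions, are generally not quantized [2,3]. The spectral localizer gives local markers for gapless systems, provided the localizer itself is gapped [4]. If disorder localizes the bulk, a quantized index returns [5,6] and can force conducting edge spectrum [7], but the system is then an insulator.

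The closest work uses scattering. The reflection matrix of an *insulator* determines its index [8], and its winding is seen as a lateral shift of reflected waves [9]. Graf and Porta [10] relate edge states to the reflection phase of bulk waves near a band edge, for a periodic boundary with no embedded states. For random surfaces, Jakšić and Last [11] exclude surface states inside the band of the square lattice at weak or strong disorder. Schulz-Baldes [12] proves a Levinson theorem for weak surface potentials of codimension at least three. None of these gives a quantized bulk-edge relation at the Fermi level of a metal with a nonperiodic edge.

Here we derive such a relation:

$$
n+\operatorname{Ind}S\equiv\nu\pmod 2 .\tag{1}
$$

The integer $n$ counts sharp Kramers channels along the edge. The operator $S$ reflects bulk electrons at the Fermi energy, and its index counts the ghosts. The right side depends only on the bulk. The surface layer may have any strength and any finite thickness. The bulk is periodic, in keeping with Ref. [1], where scattering between bulk states is also left out.

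## II. Helical metals and their edges

*The bulk.* Let $H(q,k)$ be a Bloch Hamiltonian with finite hopping range, where $q$ and $k$ are conjugate to $x$ and $y$. It is invariant under an on-site time reversal $\Theta$ with $\Theta^2=-1$. The Fermi energy is zero.

We assume that the Fermi surface is *regular*. This means that near each of its points there is an invertible analytic matrix $Q$ with

$$
Q^*HQ=\varepsilon\,1_r\oplus H',\qquad H'\ \text{invertible},\qquad \nabla\varepsilon\ne0 .\tag{2}
$$

At grazing points, where $v=\partial_k\varepsilon$ vanishes, we also require $\partial_k^2\varepsilon\neq0$ and $q\ne0,\pi$. The finitely many $q$ at which grazing occurs are called thresholds. An empty Fermi surface is allowed.

At a Fermi point with $v\ne0$, the waves

$$
|v|^{-1/2}e^{iky}Qe_j,\qquad j=1,\dots,r,\tag{3}
$$

carry unit flux. At fixed $q$, those with $v<0$ are an orthonormal basis of incoming channels, and those with $v>0$ of outgoing channels. The two sets are equally large, because the number of negative eigenvalues of $H$ is periodic in $k$.

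*Frames.* To compare incoming and outgoing waves we need a convention for their amplitudes. A *frame* is a pair of isometries $\iota_{\rm in}(q),\iota_{\rm out}(q)$ from the channel spaces into a fixed $\mathbb C^M$. They have a common range and satisfy $\Theta\iota_{\rm in}(q)=\iota_{\rm out}(-q)\Theta$. The images of the waves (3) must be continuous along the Fermi surface, including at grazing points. They must also be piecewise analytic in $q$, with convergent expansions in $|q-q_0|^{1/2}$ at the finitely many break points $q_0$.

Frames exist. Choose them at $q=0,\pi$, where Kramers' theorem makes the channel number even, and at the thresholds. Join these choices by analytic paths, which is possible because pairs of isometries with a common range form a connected manifold. Extend to $q<0$ by time reversal.

After a Fourier transform in $q$, amplitudes become profiles along the edge, in $\mathcal F=\ell^2(\mathbb Z;\mathbb C^M)$. Components outside the range of the frame are by convention reflected with amplitude $-1$.

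*The parasitic band.* Our main example is

$$
H=\begin{pmatrix}H_I&g\\ g^*&H_c\end{pmatrix},\qquad h=H_c-g^*H_I^{-1}g .\tag{4}
$$

Here $H_I$ is an insulator, invertible for all $(q,k)$. The $2\times2$ block $H_c$ describes one parasitic orbital with spin, and the hybridization $g$ is arbitrary. We assume that the Fermi surface is spin degenerate, so $r=2$. The three-band model of Ref. [1] is inversion symmetric, so it belongs to this class for every $t_3$ and every regular Fermi energy in the Kane-Mele gap.

A Fermi wave is determined by its spinor $c$ on the parasitic orbital. A *spin frame* assigns to it the amplitude

$$
e(q,k)\otimes|\partial_kh|^{1/2}c ,\tag{5}
$$

where $e$ is a frame for a spinless band with the same Fermi surface and signs of velocity. It is built as above, with complex conjugation in place of $\Theta$. For one convex pocket we may take $e=1$, and the amplitude is just the flux-normalized spinor.

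*The edge.* Let $\hat H_0$ be the restriction of $H$ to $y\ge0$. Let $P$ project onto the strip $0\le y<L$, where $L$ is at least the hopping range. The strip has Hilbert space $\mathcal K=\ell^2(\mathbb Z;\mathbb C^m)$. The edge Hamiltonian is

$$
\hat H=\hat H_0+V-\lambda P .
$$

The surface layer $V$ is any bounded, Hermitian, finite-range operator on $\mathcal K$ that commutes with $\Theta$. The number $\lambda$ is a gate voltage. We write $\Pi_x$ for the projection onto columns $\ge x$, and $\Pi=\Pi_0$.

*Sharp channels and ghosts.* Replace $\lambda$ by $\zeta$ with $\operatorname{Im}\zeta>0$, so that the strip absorbs. Solve $\hat H\psi=\phi$ with a source $\phi\in\mathcal K$ and an incoming amplitude $f\in\mathcal F$. On the strip, write $P\psi=G(\zeta)\phi+Y(\zeta)f$. For $\phi=0$, write $S(\zeta)f$ for the outgoing amplitude.

Now let $\zeta\to\lambda$, radially in the variable $z=(1+i\zeta)/(1-i\zeta)$. The reflection operator $S$ is the strong limit of $S(\zeta)$, and its index is

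$$
\operatorname{Ind}S=\dim\ker\big(\Pi S\Pi|_{\operatorname{Ran}\Pi}\big)\bmod2 .
$$

The same formula defines the index of other operators below. The current that a finitely supported source sends along the edge to $x=+\infty$ is

$$
\Lambda(\phi)=\lim\,2\operatorname{Im}\zeta\,\|\Pi G(\zeta)\phi\|^2 ,\tag{6}
$$

with the limit taken in measure in $\lambda$. We define $n$ as the rank of this quadratic form. On a clean edge, $n$ is the number of Kramers pairs of edge states at the Fermi energy.

Our results are the following.

**Result 1 (sum rule).** *For every regular metal with a frame there is a $\nu\in\mathbb Z_2$ with the following property. For every $L$ and $V$, and almost every $\lambda$, the number $n$ is finite, $[\Pi,S]$ is trace class, $\Pi S\Pi$ is Fredholm, and Eq. (1) holds.*

**Result 2 (bulk value).** *For the metal (4) in any spin frame, $\nu$ is the Kane-Mele index [13] of $H_I$, whatever the hybridization.*

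**Result 3 (random edge).** *Let the Fermi surface be nonempty, and let $V$ be a translation-invariant term plus independent, identically distributed, bounded matrices $v_x$ on the columns. Suppose that $v_x$ has a probability density on the space of $\Theta$-invariant Hermitian $m\times m$ matrices. Then almost surely, for almost every $\lambda$, we have $n=0$, $S$ is unitary, and $\operatorname{Ind}S=\nu$.*

## III. Edge-bulk mixing as a scattering network

Our plan is to attach an ideal lead to every site of the strip. This removes all sharp states and gives a well-behaved unitary operator whose index is $\nu$. We then remove the leads and follow where the index goes.

We use two standard facts about antisymmetric bilinear forms.

**(F1)** The nullity modulo two of a Fredholm antisymmetric form is unchanged by norm-continuous deformations within that class [14]. This applies to $\langle\Theta f,Xf'\rangle$ on $\operatorname{Ran}\Pi$ when $\Theta X\Theta^{-1}=X^*$ and $\Pi X\Pi$ is Fredholm. It also follows that restriction to a subspace of finite codimension $n$ changes the parity by $n$. Indeed, the form differs by finite rank from the direct sum of its restriction and an $n\times n$ zero block.

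**(F2)** Let an antiunitary $\tau$ with $\tau^2=-1$ exchange two projections $\Pi',\Pi''$, and let $\Delta=\Pi''-\Pi'$ be compact. The form $\langle\tau\phi,\psi\rangle$ on $\operatorname{Ran}\Pi'$ is Fredholm, with null space $\ker(\Delta+1)$. Its squared singular values are the eigenvalues of $1-\Delta^2$ on $\operatorname{Ran}\Pi'$, and by antisymmetry the nonzero ones come in pairs. By the theory of two projections [15], the eigenvalues of $\Delta$ in $(-1,0)$ are therefore evenly degenerate. So for any $0<b<1$, the nullity has the parity of the number of eigenvalues of $\Delta$ in $[-1,-b)$.

### A. Opening the strip

Start with $V=0$ and fixed $q$. Consider a bounded solution of $\hat H_0(q)\psi=s$ with $s$ supported in the strip. Put $u=P\psi$, and let $f,f'$ be the incoming and outgoing amplitudes. Current conservation reads

$$
\|f'\|^2-\|f\|^2=-2\operatorname{Im}\langle u,s\rangle .\tag{7}
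$$

Define lead amplitudes

$$
a=(u+is)/\sqrt2,\qquad a'=(u-is)/\sqrt2 .
$$

Then $\|a'\|^2+\|f'\|^2=\|a\|^2+\|f\|^2$, and time reversal exchanges primed and unprimed amplitudes. Appendix 2 proves the following.

**Lemma.** *The pair $(a,f)$ determines $\psi$. The map $(a,f)\mapsto(a',f')$ is a unitary*

$$
U_0=\begin{pmatrix}A_0&B_0\\C_0&D_0\end{pmatrix}\quad\text{on }\mathcal K\oplus\mathcal F,\qquad\Theta U_0\Theta^{-1}=U_0^* .
$$

*Its symbol is continuous in $q$, and $[\Pi,U_0]$ is trace class. The block $B_0(q)$ is injective on the open channels. The index of $U_0$ does not depend on $L$. It is also constant along continuous families of Hamiltonians of bounded range, if in (2) the functions $\varepsilon$ stay fixed and $Q$ varies continuously, and the images of the waves (3) stay fixed.*

We define $\nu=\operatorname{Ind}U_0$.

Adding $V$ replaces $s$ by $s+Vu$. The amplitudes that enter the clean problem are then $a-iVu/\sqrt2$ and $a'+iVu/\sqrt2$. With $\kappa=(1+A_0)/2$ this gives

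$$
(1+i\kappa V)u=\big[(1+A_0)a+B_0f\big]/\sqrt2 .
$$

The operator on the left is invertible. To see this, suppose $(1+i\kappa V)u=\chi$. Since $\|A_0\|\le1$, we have $\operatorname{Re}\kappa\ge\kappa^*\kappa$, and so

$$
\|\kappa Vu\|^2\le\operatorname{Re}\langle Vu,\kappa Vu\rangle=\operatorname{Im}\langle Vu,\chi\rangle\le\|V\|\|u\|\|\chi\| .
$$

Hence $\|u\|\le(2+\|V\|)\|\chi\|$. The bound is uniform along $tV$, $0\le t\le1$, so invertibility persists from $t=0$.

We obtain a map $U:(a,f)\mapsto(a',f')$ with blocks $A,B,C,D$. It is isometric because $V$ is Hermitian. Time reversal shows that $\Theta U\Theta^{-1}$ is its inverse, so it is unitary. It is built from $U_0$ and $V$ by sums, products and an inverse, and it is norm continuous along $tV$. Therefore

$$
\operatorname{Ind}U=\nu,\qquad \sup_x\|J_x\|_1<\infty,\qquad J_x=U^*\Pi_xU-\Pi_x .\tag{8}
$$

The gate imposes $s=\zeta u+\phi$, which is $a=za'+i(1+z)\phi/\sqrt2$. Solving for the amplitudes gives

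$$
\begin{aligned}
S(\zeta)&=D+zC(1-zA)^{-1}B,\\
Y(\zeta)&=\sqrt2\,(1-i\zeta)^{-1}(1-zA)^{-1}B,\\
G(\zeta)&=i(1+i\zeta)^{-1}\big[(1+z)(1-zA)^{-1}-1\big].
\end{aligned}\tag{9}
$$

The function $S(\zeta)$ is an analytic contraction, so it has strong radial limits almost everywhere.

### B. Closing the strip

From now on $z$ lies on the unit circle, and $rz$ with $r<1$ describes the absorbing gate.

*The network.* Following Lax and Phillips [16], we form

$$
\mathcal H=\bigoplus_{j\le0}\mathcal F_j^{\rm in}\ \oplus\ \mathcal K\ \oplus\ \bigoplus_{j\ge0}\mathcal F_j^{\rm out},
$$

where each $\mathcal F_j$ is a copy of $\mathcal F$. Let $\mathcal U$ map the input space $\mathcal K\oplus\mathcal F_0^{\rm in}$ to $\mathcal K\oplus\mathcal F_0^{\rm out}$ by $U$, and shift the other cells by $j\to j+1$. Let $\Pi_x$ act on every summand, and let $\Theta$ exchange $\mathcal F^{\rm in}_{-j}$ with $\mathcal F^{\rm out}_j$. Then $\Theta\mathcal U\Theta^{-1}=\mathcal U^*$, and $\mathcal U^*\Pi_x\mathcal U-\Pi_x=J_x$ acts on the input space.

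Write the absolutely continuous subspace of $\mathcal U$ as $\int^\oplus\mathfrak h(z)\,dz$, with $dz$ normalized and $\mathcal U$ acting as $\bar z$. For any vector $\xi$, let $\xi(z)$ be the fiber of its absolutely continuous part. Time reversal acts within each fiber.

Because $J=J_0$ is trace class, the limits

$$
\Pi^\pm=\operatorname*{s-lim}_{t\to\pm\infty}\mathcal U^{-t}\Pi\,\mathcal U^t
$$

exist on this subspace, by the trace-class theorem of scattering theory [17]. They are projections that commute with $\mathcal U$ and are exchanged by $\Theta$. Such asymptotic projections go back to Davies and Simon [18]. The flux operator $J$ was used to detect edge spectrum of insulators in Ref. [19].

Write $J=\sum_\alpha\mu_\alpha|\xi_\alpha\rangle\langle\xi_\alpha|$ with orthonormal $\xi_\alpha$. Since $\Pi^+-\Pi^-=\sum_t\mathcal U^{-t}J\mathcal U^t$, Parseval's identity gives

$$
\Delta(z):=\Pi^+(z)-\Pi^-(z)=\sum_\alpha\mu_\alpha|\xi_\alpha(z)\rangle\langle\xi_\alpha(z)| .\tag{10}
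$$

This is trace class for almost every $z$, because $\int\|\xi_\alpha(z)\|^2dz\le1$.

*The total parity.* Let $\omega$ be the form $\langle\Theta\phi,\psi\rangle$ on $\operatorname{Ran}\Pi^-(z)$. We first show that its nullity has parity $\nu$.

Let $P_{\mathcal K}$ project onto $\mathcal K$, and put

$$
Z=rzP_{\mathcal K},\qquad R=(1-Z^*Z)^{1/2},\qquad \Phi=(1-ZU)^{-1}R,\qquad \mathcal S=-Z^*+RU\Phi .
$$

The operator $\mathcal S$ is $U$ seen through the beam splitter $\begin{pmatrix}Z&R\\R&-Z^*\end{pmatrix}$, which is unitary and commutes with $\Pi$. Hence $\mathcal S$ is unitary, $\Theta\mathcal S\Theta^{-1}=\mathcal S^*$, and

$$
\Delta_r:=\mathcal S^*\Pi\mathcal S-\Pi=\Phi^*J\Phi=\sum_\alpha\mu_\alpha|\Phi^*\xi_\alpha\rangle\langle\Phi^*\xi_\alpha| .\tag{11}
$$

At $r=0$ we have $\mathcal S=U$. By (F1), $\operatorname{Ind}\mathcal S=\nu$ for all $r<1$.

Next, $\Phi\Phi^*=\operatorname{Re}[(1+ZU)(1-ZU)^{-1}]$. The compression of $\mathcal U^t$ to the input space is $(P_{\mathcal K}U)^t$ for $t\geq 0$. So $\Phi\Phi^*$ is the compression of the Poisson kernel of $\mathcal U$ at $rz$. By Fatou's theorem, for almost every $z$,

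$$
W_{\alpha\beta}(r):=|\mu_\alpha\mu_\beta|^{1/2}\langle\Phi^*\xi_\alpha,\Phi^*\xi_\beta\rangle\ \longrightarrow\ |\mu_\alpha\mu_\beta|^{1/2}\langle\xi_\alpha(z),\xi_\beta(z)\rangle .
$$

The traces converge too, by Fatou's theorem for the finite measure $\sum_\alpha|\mu_\alpha|\,d\rho_\alpha$, where $\rho_\alpha$ is the spectral measure of $\xi_\alpha$. For positive matrices these two statements imply convergence in trace norm.

The nonzero eigenvalues of (11) are those of $W^{1/2}(\operatorname{sgn}\mu)W^{1/2}$. The same holds for (10) with the limiting $W$. Thus the eigenvalues of $\Delta_r$ converge to those of $\Delta(z)$, with multiplicity. Choose $-b$ outside the spectrum of $\Delta(z)$, and apply (F2) to $\Delta_r$ with $\tau=\mathcal S^*\Theta$, and to $\Delta(z)$ with $\tau=\Theta$. We obtain

$$
\operatorname{null}\omega\equiv\nu\pmod2 .\tag{12}
$$

*Bulk and edge parts.* The spaces $\mathcal U^t\mathcal F_0^{\rm in}$ are mutually orthogonal. So $f\mapsto f(z)$ defines an isometry $\Omega^-(z):\mathcal F\to\mathfrak h(z)$. Likewise $\mathcal F_0^{\rm out}$ gives an isometry $\Omega^+(z)$.

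The matrix element of $\mathcal U^t$ from $\mathcal F_0^{\rm in}$ to $\mathcal F_0^{\rm out}$ is zero for $t\le0$, $D$ for $t=1$, and $CA^{t-2}B$ for $t\ge2$. Propagation within a lead commutes with $\Pi$. Hence

$$
\Omega^{+*}\Omega^-=zS,\qquad\Pi^\pm\Omega^\pm=\Omega^\pm\Pi,\qquad\Theta\Omega^-=\Omega^+\Theta .\tag{13}
$$

In particular, $z[\Pi,S]=\Omega^{+*}\Delta(z)\Omega^-$ is trace class.

Let $E^\pm=1-\Omega^\pm\Omega^{\pm*}$ and $N^\pm=\Pi^\pm E^\pm$. These are projections, and $\Theta$ exchanges $N^+$ with $N^-$. Let $n'(z)$ be their common rank. Then

$$
\operatorname{Ran}\Pi^-=\Omega^-\Pi\mathcal F\ \oplus\ \operatorname{Ran}N^- .
$$

By (13), $\omega$ restricts on the first summand to $z\langle\Theta f,Sf'\rangle$, whose null space is $\ker\Pi S\Pi$. If $n'$ is finite, this restriction is Fredholm, and (F1) and (12) give

$$
n'+\operatorname{Ind}S\equiv\nu\pmod2 .
$$

It remains to show that $n'$ is finite and equals $n$.

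*The number of sharp channels is finite.* As $t\to+\infty$ the incoming lead empties, and $\mathcal U^{-t}P_{\mathcal K}\mathcal U^t\to E^+$ on the absolutely continuous subspace. Thus on that subspace

$$
N^+=\operatorname*{s-lim}_{t\to+\infty}\mathcal U^{-t}\,\Pi P_{\mathcal K}\,\mathcal U^t .\tag{14}
$$

Let $\psi\in\operatorname{Ran}N^+$. Then $\mathcal U^t\psi$ tends weakly to zero, so it leaves every finite part of the strip. By (14), $\|\Pi_x\mathcal U^t\psi\|\to\|\psi\|$ for each $x\geq0$. Summing the flux through column $x$ gives

$$
\|\psi\|^2-\|\Pi_x\psi\|^2\le\sum_{t\in\mathbb Z}\langle\mathcal U^t\psi,|J_x|\,\mathcal U^t\psi\rangle .
$$

Choose $\psi_1,\dots,\psi_p$ so that $\psi_i(z)$ is the $i$-th vector of a measurable orthonormal basis of $\operatorname{Ran}N^+(z)$, or zero if $i>n'(z)$. For any unit vector $\xi$,

$$
\sum_{i,t}|\langle\xi,\mathcal U^t\psi_i\rangle|^2=\int\sum_i|\langle\xi(z),\psi_i(z)\rangle|^2dz\le1 .
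$$

The right sides of the flux inequality therefore sum to at most $\|J_x\|_1$. Letting $x\to\infty$ and then $p\to\infty$, we find

$$
\int n'(z)\,dz\le\sup_x\|J_x\|_1<\infty .
$$

The same argument applies to the left end of the edge. So $E^\pm(z)$ have finite rank almost everywhere.

*Identification with Eq. (6).* For $\phi\in\mathcal K$ we have $(1-rzA)^{-1}\phi=P_{\mathcal K}(1-rz\mathcal U)^{-1}\phi$. Let $\phi_{\rm ac}$ be the absolutely continuous part of $\phi$. The vector

$$
\sqrt{1-r^2}\,\big[\Pi P_{\mathcal K}(1-rz\mathcal U)^{-1}\phi_{\rm ac}-(1-rz\mathcal U)^{-1}N^+\phi_{\rm ac}\big]
$$

has squared $L^2(dz)$ norm

$$
(1-r^2)\sum_{t\ge0}r^{2t}\|\Pi P_{\mathcal K}\mathcal U^t\phi_{\rm ac}-\mathcal U^tN^+\phi_{\rm ac}\|^2 ,
$$

which tends to zero by (14). By Fatou's theorem, $(1-r^2)\|(1-rz\mathcal U)^{-1}\chi\|^2\to\|\chi(z)\|^2$ for every $\chi$, so the singular part of $\phi$ does not contribute. With (9), the limit (6) exists, and

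$$
\Lambda(\phi)=\gamma(\lambda)\,\|N^+(z)\phi(z)\|^2,\qquad\gamma(\lambda)>0 .\tag{15}
$$

The spaces $\mathcal K$ and $\mathcal F_0^{\rm out}$ generate $\mathcal H$ under $\mathcal U^{\pm1}$, and $N^+\Omega^+=0$. So the vectors $N^+\phi(z)$ span $\operatorname{Ran}N^+(z)$, and $n=n'$. This proves Result 1.

If $V$ is translation invariant, the range of $E^+$ is built from eigenvectors of $A(q)$ with eigenvalue of modulus one. These are the normalizable edge states. Wave packets of them move with the group velocity, so $n$ counts the right movers, one from each Kramers pair.

## IV. The bulk index at arbitrary hybridization

We now prove Result 2 by removing the hybridization without moving the Fermi surface.

The map to the $c$ component identifies $\ker H$ with $\ker h$. Since $r=2$, the matrix $h$ vanishes on the Fermi surface and is invertible elsewhere. Locally $h=\varepsilon\tilde h$, and $\tilde h$ is invertible because $\det H=\det H_I\det h$.

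The point $q=k=0$ is not on the Fermi surface, by regularity. There $h$ is a nonzero multiple of the identity, by Kramers' theorem. Crossing the Fermi surface only reverses the sign of $h$, so $h$ is definite everywhere off it. We may therefore write globally

$$
h=\varepsilon\tilde h,\qquad\varepsilon=\tfrac12\operatorname{tr}h,\qquad\tilde h>0 .
$$

For the first two columns of $Q$ we take $(-H_I^{-1}g\,\tilde h^{-1/2}e_j,\ \tilde h^{-1/2}e_j)$. The spin frame (5) sends the corresponding waves (3) to $e\otimes e_j$.

Let $d=|\det H_I|$, a positive trigonometric polynomial. Then $dH_I^{-1}$ is also a trigonometric polynomial. Define

$$
H_t=X_t^*HX_t,\qquad X_t=\begin{pmatrix}1&-t\,dH_I^{-1}g\\0&1-t+td\end{pmatrix},\qquad0\le t\le1 .
$$

These Hamiltonians have bounded range and are time-reversal invariant. Each has the form (4), with the same $H_I$ and with $h$ replaced by $(1-t+td)^2h$. At the end of the path, $H_1=H_I\oplus d^2h$. We continue by interpolating linearly from $d^2h$ to $d^2\varepsilon\,1_2$.

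Along both paths the parasitic block $h$ is $\varepsilon$ times a positive matrix. The Lemma therefore applies, with $L$ large enough, and $\nu$ does not change. At the end,

$$
U_0=U_I\oplus(U_c\otimes1_2).
$$

The second summand is spin independent, so the kernel of its compression has even dimension. Hence $\nu=\operatorname{Ind}U_I$.

Now apply Result 1 to the clean edge of the insulator $H_I$, for which $\mathcal F=0$. It says that $\operatorname{Ind}U_I$ is the number of Kramers pairs of edge states, modulo two. By the bulk-edge theorem for insulators [10,20], that parity is the Kane-Mele index. This proves Result 2.

## V. Disordered helical metal

We turn to Result 3. By Fubini's theorem we may fix a typical $\lambda$.

*Unitarity.* By (13), $1-S^*S=\Omega^{-*}E^+\Omega^-$, which has finite rank. Its traces over single columns form a nonnegative stationary sequence with finite sum, so they vanish almost surely. Thus $S$ is isometric, and by time reversal it is unitary. Equation (13) then gives $E^+=E^-$. Any remaining sharp channel is decoupled from the bulk, and we show that this cannot persist under a change of one column.

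*Bulk waves reach every column.* Let $p_x$ project onto column $x$, and let a subscript $0$ refer to $V=0$. At $\zeta=i\eta$, Eq. (7) gives $\|G_0\|\le1/\eta$ and $\|Y_0\|\le(2\eta)^{-1/2}$. For large $\eta$,

$$
Y=(1+G_0V)^{-1}Y_0=Y_0+O(\eta^{-3/2}).
$$

From $a'=A_0a+B_0f$ we get $\|B_0(q)f\|\le\sqrt2(1+\eta)\|Y_0(q)f\|$. Since $B_0\ne0$ and $Y_0$ is translation invariant, $\|p_xY_0\|\ge{\rm const}/\eta$. Hence $p_xY(\zeta)$ is not identically zero.

The matrix elements of $(1-zA)^{-1}B$ belong to the Hardy space $H^2$, and a nonzero $H^2$ function has nonzero boundary values almost everywhere. So for almost every $\lambda$ there is an $f$ for which $u=\lim p_xY(\zeta)f$ is nonzero.

*Changing one column.* Let $G_x=\lim p_xGp_x$ and $\Lambda_x=\lim2\operatorname{Im}\zeta\,p_xG^*Gp_x$. Both limits exist almost everywhere. Indeed, by (7),

$$
2\operatorname{Im}\zeta\,\|G\phi\|^2=2\operatorname{Im}\langle\phi,G\phi\rangle-\|f'\|^2,
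$$

where $\langle\phi,G\phi\rangle$ is a Herglotz function and $f'$ is an $H^2$ function of $z$. The argument for (15), with $\Pi$ replaced by $1$, shows that $\Lambda_x$ is a positive multiple of the Gram matrix of the vectors $E^+\phi(z)$, for $\phi$ in column $x$. Since $E^+=E^-$, its kernel is $\Theta$-invariant.

Now add a matrix $w$ to $v_x$. The wave on the strip becomes

$$
Y_wf=Yf-Gw\,(1+p_xGp_xw)^{-1}p_xYf .
$$

By (7), $\|f\|^2-\|S(\zeta)f\|^2=2\operatorname{Im}\zeta\,\|Yf\|^2$. Thus, if $S$ is unitary both before and after the change, then

$$
\Lambda_x\,w\,(1+G_xw)^{-1}u=0 .
$$

Because $v_x$ has a density, this holds almost surely for a set of $w$ of positive Lebesgue measure. The left side is rational in $w$, so it vanishes identically. Its linear term gives $\Lambda_xwu=0$ for every $\Theta$-invariant Hermitian $w$.

The vectors $wu$ span the orthogonal complement of $\Theta u$. To see this, take $w=|\chi\rangle\langle u|+|\Theta\chi\rangle\langle\Theta u|+{\rm h.c.}$, with $\chi=u$ or $\chi\perp u,\Theta u$. Hence $\ker\Lambda_x$ has codimension at most one. A $\Theta$-invariant subspace has even codimension, so $\Lambda_x=0$ for every $x$. Therefore $n=0$, and Eq. (1) completes the proof.

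*Implications.* Take $H_I$ topological. With $g=0$ and $V=0$, the reflection is spin independent and $n$ is odd. On the random edge, $n=0$ and $\operatorname{Ind}S=1$. So the parity of the sharp states at the Fermi energy is not protected, but the sum (1) is.

The ghost keeps a perfect channel. Since $\ker\Pi S\Pi\neq0$, there is a profile $f$ supported on $x\ge0$ whose reflection $Sf$ is supported entirely on $x<0$. The same holds for any other position of the cut, at any disorder strength.

Equivalently, $S^*\Pi S-\Pi$ has eigenvalues $\pm1$, so $\|[\Pi,S]\|_{\rm HS}^2\ge2$. Averaging over disorder gives a bound on the lateral displacement of reflected electrons:

$$
\sum_x|x|\;\mathbb E\,\|p_xSp_0\|_{\rm HS}^2\ \ge\ 2 .
$$

## VI. Conclusions

A two-dimensional helical metal has a quantized bulk-edge correspondence at its Fermi energy. A surface layer can transfer the invariant between exiled states and ghost resonances, but it cannot change the total. This answers the question of Ref. [1] for a periodic bulk with arbitrary surface disorder, and makes its Fano picture exact at all couplings. The frame is part of the definition of $\nu$. In a helical metal the parasitic orbital supplies a natural class of frames, and all of them give the same value.

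The restriction to almost every gate voltage cannot be dropped. For the square-lattice band with unit hopping, a pocket around the origin and $L=1$, one finds

$$
S(q)=-\frac{\lambda-e^{ik}}{\lambda-e^{-ik}},
$$

where $k$ is the outgoing momentum. At $\lambda=1$ this tends to $+1$ at grazing incidence. The symbol then jumps to $-1$ at the thresholds, and $\Pi S\Pi$ is not Fredholm.

In three dimensions, the results apply to the planes $k_z=0,\pi$ when the surface is uniform along $z$ and both planes satisfy our hypotheses. The two sum rules then add up to the strong index. We have not treated disorder in both surface directions, or disorder throughout the bulk. In those cases the trace-class bound (8) is not available, and the question remains open.

## Appendix: Supplementary material

### 1. Doped topological insulators

Result 2 extends to metals with no added orbital. Suppose that $H$ is regular and has a direct gap, with the bands below the gap filled. Suppose that the only occupied states above the gap belong to one doubly degenerate band $\varepsilon$. Assume that near its pocket $\{\varepsilon\le0\}$ this band is isolated and has a smooth, time-reversal-symmetric orthonormal basis, forming the two columns of a matrix $\varphi(q,k)$.

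Choose a smooth, real, even function $\chi$ supported near the pocket, with $\varepsilon+\chi^2>0$. Then $H+\chi^2\varphi\varphi^*$ is an insulator whose filled bands are the lower bands of $H$. Approximate $\chi\varphi$ uniformly by a time-reversal-symmetric trigonometric polynomial $g$. Then $H_I=H+gg^*$ is still an insulator, with the same index. We have

$$
\begin{pmatrix}1&-g\\0&1\end{pmatrix}\begin{pmatrix}H_I&g\\g^*&1\end{pmatrix}\begin{pmatrix}1&0\\-g^*&1\end{pmatrix}=H\oplus1 .
$$

The middle matrix has the form (4). Replacing $g$ by $tg$ in the outer factors gives a deformation allowed by the Lemma, and the constant block $1$ has index zero. Hence, in the spin frame with $c=-g^*\psi$, the invariant $\nu$ is the Kane-Mele index of the bands below the direct gap. Hole pockets are treated in the same way, with the signs of $gg^*$ and of the constant block reversed.

### 2. Reflection near grazing incidence

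We prove the Lemma. Prescribing $a$ means solving

$$
(\hat H_0(q)-iP)\psi=-i\sqrt2\,a .\tag{A1}
$$

Fix $q_0$, possibly a threshold. Choose $\alpha>0$ so that $\det H(q_0,k)$ has no zeros with $0<|\operatorname{Im}k|\le\alpha$. Let $\ell^2_\alpha$ be the space of sequences with $e^{\alpha y}\psi\in\ell^2$.

For $q$ near $q_0$, a simple zero $k$ of $\varepsilon$ is analytic in $q$. A grazing zero splits into two, each analytic in $\sigma=|q-q_0|^{1/2}$ on either side of $q_0$. Let $\varphi_1,\dots,\varphi_p$ be the waves $e^{iky}Qe_j$ for the outgoing simple zeros and for one member of each grazing pair. We take the outgoing member when the pair is real, and the decaying member otherwise. Define

$$
\mathcal T(q):\ell_\alpha^2\oplus\mathbb C^p\to\ell^2_\alpha,\qquad(\chi,\beta)\mapsto(\hat H_0(q)-iP)\Big(\chi+\sum_j\beta_j\varphi_j\Big).
$$

This operator is continuous in $q$, and analytic in $\sigma$ on either side of $q_0$.

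*Invertibility.* The function $\det H(q_0,k)$ has $2p$ real zeros, counted with multiplicity. By Hermiticity its winding numbers on $\operatorname{Im}k=\pm\alpha$ are opposite, and by the argument principle they differ by $2p$. The block Toeplitz index theorem [21] then gives $\hat H_0(q_0)$ the index $-p$ on $\ell_\alpha^2$. So $\mathcal T(q_0)$ is Fredholm of index zero.

Let $\psi$ come from its kernel. In (7) the outgoing flux is nonnegative, since grazing waves carry none, while the right side is $-2\|P\psi\|^2$. Hence $P\psi=0$. Extended by zero to $y<0$, the bounded sequence $\psi$ then solves the bulk equation on the whole line. Its transform $\tilde\psi(k)=\sum_y\psi(y)e^{-iky}$ is analytic for $\operatorname{Im}k<0$ and satisfies $H\tilde\psi=0$. Since $\det H\not\equiv0$, we get $\psi=0$.

Thus $\mathcal T(q)$ is invertible near $q_0$. Away from thresholds, this gives existence and uniqueness of the bounded solution of (A1) with any incoming amplitude. Unitarity and time-reversal symmetry follow from (7) and uniqueness. If $a=0$ and $B_0f=0$, then $u=s=0$, and the same transform argument gives $f=0$.

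*Continuity.* The amplitudes that involve no grazing channel are given by $\mathcal T^{-1}$, and they are continuous through $q_0$. For an incoming wave near grazing, start from

$$
|v_{\rm in}|^{-1/2}(\varphi_{\rm in}-\varphi_{\rm out}).
$$

Both velocities are of order $\sigma$, and $|v_{\rm out}/v_{\rm in}|=1+O(\sigma)$. The error that this function leaves in (A1) is supported in the strip and is $O(\sigma^{1/2})$. We correct it with $\mathcal T^{-1}$.

The grazing wave is therefore reflected into its partner with amplitude $-1+O(\sigma)$. Its couplings to the other channels are $O(\sigma^{1/2})$, in both directions. The two partners have the same limiting image in the frame, and closed components are reflected with amplitude $-1$. Hence $U_0(q)$ is continuous. It is piecewise analytic, with convergent expansions in $|q-q_0|^{1/4}$ at the break points.

*Trace class.* These expansions give

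$$
\int\|U_0(q+t)-2U_0(q)+U_0(q-t)\|\,dq=O(t^{5/4}).
$$

This is integrable against $t^{-2}dt$ near zero, so $U_0$ lies in the Besov class $B^1_{1,1}$. By Peller's theorem [22], the two Hankel operators that make up $[\Pi,U_0]$ are trace class.

*Deformations.* Under the deformations in the Lemma, $\mathcal T$ depends continuously on the parameter, and the estimates above are locally uniform. So $U_0$ is norm continuous, and (F1) applies.

To change the width from $L$ to $L'>L$, use the weight $P_t=P_L+t(P_{L'}-P_L)$. Replace (A1) by $(\hat H_0-iP_t^2)\psi=-i\sqrt2P_ta$, and set $a'=\sqrt2P_t\psi-a$. The proof above is unchanged. At $t=0$ the added lead channels form a constant block $-1$, which has index zero. This completes the proof of the Lemma.

## References

1. D. L. Bergman and G. Refael, arXiv:1003.3018.
2. D. L. Bergman, arXiv:1101.4233; M. Barkeshli and X.-L. Qi, Phys. Rev. Lett. **107**, 206602 (2011).
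3. J. S. Meyer and G. Refael, arXiv:1211.1987; X. Ying and A. Kamenev, arXiv:1804.02456.
4. A. Cerjan and T. A. Loring, Phys. Rev. B **106**, 064109 (2022).
5. C.-Z. Chen, H. Jiang, D.-H. Xu, and X. C. Xie, arXiv:1905.00638.
6. A. Bols, J. Schenker, and J. Shapiro, arXiv:2110.07068.
7. S. Becker and M. Yang, arXiv:2609.25000.
8. I. C. Fulga, F. Hassler, and A. R. Akhmerov, Phys. Rev. B **85**, 165409 (2012).
9. S. Franca, V. Könye, F. Hassler, J. van den Brink, and I. C. Fulga, arXiv:2111.02263.
10. G. M. Graf and M. Porta, Commun. Math. Phys. **324**, 851 (2013).
11. V. Jakšić and Y. Last, Commun. Math. Phys. **218**, 459 (2001).
12. H. Schulz-Baldes, arXiv:1305.2187.
13. C. L. Kane and E. J. Mele, Phys. Rev. Lett. **95**, 146802 (2005).
14. M. F. Atiyah and I. M. Singer, Publ. Math. IHÉS **37**, 5 (1969); H. Schulz-Baldes, Doc. Math. **20**, 1481 (2015).
15. J. Avron, R. Seiler, and B. Simon, J. Funct. Anal. **120**, 220 (1994).
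16. P. D. Lax and R. S. Phillips, *Scattering Theory* (Academic Press, 1967).
17. D. R. Yafaev, *Mathematical Scattering Theory: General Theory* (AMS, 1992), Chap. 6.
18. E. B. Davies and B. Simon, Commun. Math. Phys. **63**, 277 (1978).
19. J. Asch, O. Bourget, and A. Joye, J. Math. Phys. **61**, 092104 (2020); A. Bols and C. Cedzich, Lett. Math. Phys. **114**, 99 (2024).
20. E. Fonseca, J. Shapiro, A. Sheta, A. Wang, and K. Yamakawa, Math. Phys. Anal. Geom. **23**, 29 (2020).
21. A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).
22. V. V. Peller, *Hankel Operators and Their Applications* (Springer, 2003), Chap. 6.
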